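\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\mup{\mu_p}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\up{^{\uparrow}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{The Erd\H os--Ko--Rado threshold for every cross intersection pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be any collection of $t$-subsets of $[n]$. Two families $\cA$ and $\cB$
are \emph{cross $\cH$-intersecting} if $A\cap B$ contains a member of $\cH$ for all
$A\in\cA$ and $B\in\cB$. When $\cH$ consists of all $t$-subsets, the product of the
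$p$-weights of $\cA$ and $\cB$ is known to be at most $p^{2t}$ for $p\le\frac1{t+1}$,
and Frankl's families do better for larger $p$.

We locate the corresponding threshold for every $\cH$. Let $\theta$ be the largest
number in $(0,1]$ such that, for all $j$, no set of $t+j$ points contains more than
$\theta^{-j}$ members of $\cH$. We prove that the threshold lies between $\theta/3$
and $4\theta$, and that it equals $(1+o(1))\theta$ as $\theta\to0$, uniformly in $n$,
$t$ and $\cH$. The order of our error term is best possible. Above the threshold, the
same count determines the maximum product up to a constant factor in $p$.

We also prove a version for families of $k$-sets. The trivial pairs are the only
largest ones once $n-t\ge C(k-t)/\theta$, where $C$ is an absolute constant, and $C$
can be taken close to $1$ when $k-t$ is large and $\theta$ is small. This extends the
theorem of Frankl, and asymptotically that of Wilson, to all patterns.
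\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom{[n]}k$ for its $k$-element subsets. Given
$0<p<1$, put $q=1-p$ and give a family $\cF\subset2^{[n]}$ the \emph{$p$-weight}
\[
\mup(\cF):=\sum_{F\in\cF}p^{|F|}q^{n-|F|}.
\]
Families $\cA$ and $\cB$ are \emph{cross $t$-intersecting} if each member of $\cA$
shares at least $t$ points with each member of $\cB$; when $\cA=\cB$ the family is
\emph{$t$-intersecting}. The basic example is the \emph{trivial} family
$\cS_E:=\{F\subset[n]:E\subset F\}$ with $|E|=t$, whose weight is $p^t$.

By the theorem of Erd\H os, Ko and Rado \cite{EKR}, a $t$-intersecting family of
$k$-sets has at most $\binom{n-t}{k-t}$ members once $n$ is large. Frankl \cite{Fckt}
showed that this already happens when $n$ is linear in $k$, and he and Wilson \cite{W}
found the exact range $n\ge(t+1)(k-t+1)$. For weights the matching range is
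$p\le\frac1{t+1}$. Outside these ranges, Ahlswede and Khachatrian \cite{AK1,AK-p}
proved that the optimum is one of Frankl's families
\[
\cF^t_r:=\{F\subset[n]:|F\cap[t+2r]|\ge t+r\}.
\]

For pairs of families one maximizes the product of the sizes or of the weights.
Frankl, Lee, Siggers and Tokushige \cite{FLST} showed, for $t\ge14$, that the trivial
pair has the largest weight when $p\le\frac1{t+1}$. The smaller values of $t$, and the
uniform version, are now known as well \cite{ZW,TT,WF}. Lee, Siggers and Tokushige
\cite{LST} conjectured that for larger $p$ two copies of a Frankl family are optimal,
and proved this for $t\ge200$ and $\frac1{t+1}\le p\le\frac2{t+3}$. So for cross
$t$-intersecting families the trivial pair stops being optimal at $p=\frac1{t+1}$.

Many intersection problems ask for more than $t$ common points: the points must form an
arithmetic progression, a translate of a given set, or a copy of a given graph. To cover
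all of these, call a non-empty $\cH\subset\binom{[n]}t$, with $t\ge1$, a \emph{pattern},
and call its members \emph{edges}. We say that $\cA$ and $\cB$ are \emph{cross
$\cH$-intersecting} if $A\cap B$ contains an edge for all $A\in\cA$ and $B\in\cB$. The
pair $(\cS_E,\cS_E)$ has this property for each edge $E$, and the first question about a
pattern is when this pair is optimal.

Such questions go back to Simonovits and S\'os and to Chung, Graham, Frankl and Shearer
\cite{CGFS}; see the survey \cite{E}. They have mostly been studied one pattern at a
time, at $p=1/2$. Exact results are known for cyclic intervals \cite{CGFS}, triangles
\cite{EFF}, $K_4$ \cite{BZ} and large cliques \cite{FH}, and there are recent upper
bounds for progressions and other patterns \cite{G,K,KNST}. For a general pattern we
know of no earlier criterion beyond the range $p\le\frac1{t+1}$ inherited from
$t$-intersecting families. We show that a single count answers the question for all
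patterns at once.

Define
\[
R(\cA,\cB):=\frac{\mup(\cA)\mup(\cB)}{p^{2t}},
\]
and let $M(p)\ge1$ be the maximum of $R(\cA,\cB)$ over all cross $\cH$-intersecting
pairs. The \emph{threshold} $p_c=p_c(\cH)$ is the largest number in $[0,1]$ such that
$M(p)=1$ for all $0<p<p_c$. For $X\subset[n]$ let $e(X)$ be the number of edges contained
in $X$, and put
\begin{equation}\label{eq:U}
U(x):=\max_{X\subset[n]}e(X)\,x^{|X|-t},\qquad
\theta=\theta(\cH):=\max\{x\in(0,1]:U(x)=1\}.
\end{equation}
Thus $\theta$ is the largest number in $(0,1]$ for which any $t+j$ points contain at most
$\theta^{-j}$ edges. If $\cH=\binom{[n]}t$ and $n>t$, then $\theta=\frac1{t+1}$.

\begin{theorem}\label{thm:main}
Every pattern $\cH$ satisfies
\[
\theta/3\le p_c\le4\theta,
\]
and as $\theta\to0$ we have, uniformly in $n$, $t$ and $\cH$,
\begin{equation}\label{eq:main}
p_c=\left(1+O\left(\frac{\log\log(1/\theta)}{\log(1/\theta)}\right)\right)\theta.
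\end{equation}
Moreover, if $p\le\theta/3$, or if $p$ is below the lower bound in \eqref{eq:main}, then
$\mup(\cA)\mup(\cB)=p^{2t}$ holds for a cross $\cH$-intersecting pair only when
$\cA=\cB=\cS_E$ for an edge $E$.
\end{theorem}

The error term in \eqref{eq:main} has the right order (Proposition~\ref{prop:sharp}); in
particular $p_c$ can be smaller than $\theta$. The upper bound on $p_c$ comes from the
simplest competitor, in which the members of $\cA$ contain all of a set $X$ and the
members of $\cB$ contain an edge inside $X$. So, much as with the expectation thresholds
of Kahn and Kalai \cite{KK}, the obvious obstruction is essentially the only one. This
remains true above the threshold.

\begin{theorem}\label{thm:max}
For every pattern $\cH$ and every $0<p<1$,
\[
U(pq)\le M(p)\le U(3p).
\]
Moreover, there is a function $\delta(p)=O\big(\log\log(1/p)/\log(1/p)\big)$, independent
of $n$, $t$ and $\cH$, such that for $p\le1/30$,
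\[
M(p)\le U\big((1+\delta(p))p\big)^2.
\]
\end{theorem}

The square is needed. For $\cH=\binom{[n]}t$ we have $U(x)\le(1-x)^{-t-1}$, while for
fixed $p<1/2$ and large $n$ the Frankl families with $r=\lfloor pt/(1-2p)\rfloor$ give
$M(p)\ge q^{-2t+o(t)}$. Our last theorem concerns uniform families.

\begin{theorem}\label{thm:uniform}
For every $0<\epsilon\le1/2$ there is a constant $C=C(\epsilon)$ with the following
property. Let $\cH\subset\binom{[n]}t$ be a pattern, let $k>t$, and suppose that
\begin{equation}\label{eq:range}
n-t\ge(k-t+C)\max\left\{\frac{1+\epsilon}{\theta},\,C\right\}.
\end{equation}
If $\cA,\cB\subset\binom{[n]}k$ are cross $\cH$-intersecting, then
\[
|\cA||\cB|\le\binom{n-t}{k-t}^2,
\]
with equality if and only if $\cA=\cB=\cS_E\cap\binom{[n]}k$ for an edge $E$.
\end{theorem}

Taking $\epsilon=1/2$, we see that $n-t\ge C'(k-t)/\theta$ suffices for an absolute
constant $C'$. If $\theta$ is small and $k-t$ is large, then \eqref{eq:range} is
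essentially $n-t\ge(1+\epsilon)(k-t)/\theta$, which for the complete pattern is Wilson's
range up to the factor $1+\epsilon$. For each pattern with small $\theta$, this condition
is asymptotically best possible as $k-t\to\infty$; see Subsection~\ref{sub:competitor}.

The parameter $\theta$ is usually easy to estimate. In the following examples $|X|=t+j$.
\begin{itemize}
\item Let $\cH$ be the set of bases of a matroid whose largest circuit has $\ell\ge2$
elements. Deleting one element of a circuit at a time gives $e(X)\le\ell^j$, with equality
for a suitable $X$ when $j=1$. So $\theta=1/\ell$, and $p_c=(1+o(1))/\ell$ as
$\ell\to\infty$, whatever the rank. This applies to families of subgraphs of a fixed graph
whose intersections are connected and spanning.
\item A perfect matching, or a clique of a given order at least $3$, is determined by its
edges outside a fixed one. So $e(X)\le2^j$ and $\theta\ge1/2$ for these patterns.
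\item For Hamilton cycles, the cycle space gives $e(X)\le2^{j+1}-1\le3^j$. For $t$-term
arithmetic progressions, the first two terms are among the $j+2$ smallest points of $X$, so
$e(X)\le\binom{j+2}2\le3^j$. In both cases $\theta\ge1/3$.
\end{itemize}
For the patterns in the last two items, the trivial pairs are therefore optimal for all
$p\le1/9$, and for $k$-sets whenever $n-t\ge3C'(k-t)$, however large $t$ is.

We have not tried to optimize the constants. Our method needs $p$ to be bounded away from
$1/2$, so it does not decide conjectures about the uniform measure, such as that of
Simonovits and S\'os on progressions. Also, Theorem~\ref{thm:max} is an approximate
statement and does not give the exact maximum conjectured in \cite{LST}.

\smallskip\noindent\textbf{Organization:}
Section~\ref{sec:prelims} collects the standard tools. Shifting is not available for a
general pattern, and in Section~\ref{sec:setup} we use a different reduction. An optimal
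pair depends only on a set $X$ of points, each of which lies in almost all members of both
families. This step is taken from Pach and Tardos \cite{PT}, who used it, together with
entropy, to bound the number of relevant coordinates of cross intersecting families of
vectors.

In Section~\ref{sec:heavy} we bound the weight of such a pair in terms of edge counts.
Counting the edges in $X$ gives the threshold up to a constant. The asymptotic formula comes
from playing this count against the number of edges inside a random member of one family.

In Section~\ref{sec:uniform} we prove a stability result whose constants do not depend on
$t$ or $\cH$, and deduce Theorem~\ref{thm:uniform}. The plan of passing from weights to
$k$-sets through stability and shadows follows Friedgut \cite{Fri} and Ellis, Keller and
Lifshitz \cite{EKL}. A few routine calculations are left to the appendix.

\section{Preliminaries}\label{sec:prelims}

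\subsection{Entropy}
All logarithms are natural. We write $\Ent$ for Shannon entropy, and
$h(x)=-x\log x-(1-x)\log(1-x)$. We use the chain rule, the fact that a random variable with
at most $N$ values has entropy at most $\log N$, and the following consequence of
subadditivity and the concavity of $h$.

\begin{fact}\label{fact:subset}
Let $D$ be a random set of exactly $j\ge1$ points, and let $W$ be a random subset of $D$.
Then $\Ent(W\mid D)\le j\,h(\Ex|W|/j)$.
\end{fact}

\subsection{Inclusion maximal families and restrictions}
Let $\cF\up$ be the family of all subsets of $[n]$ that contain a member of $\cF$. As in
\cite{LST}, we call $\cF$ \emph{inclusion maximal} if $\cF=\cF\up$. If $\cA$ and $\cB$ are
cross $\cH$-intersecting, then so are $\cA\up$ and $\cB\up$. Since every set has positive
weight, both families of a pair with $R(\cA,\cB)=M(p)$ are inclusion maximal.

A \emph{random member} of a non-empty family $\cA$ is a set $A\in\cA$ chosen with probability
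$\mup(\{A\})/\mup(\cA)$. For $i\in[n]$ define
\[
\cA^1:=\{A\subset[n]:A\cup\{i\}\in\cA\},\qquad
\cA^0:=\{A\subset[n]:A\setminus\{i\}\in\cA\}.
\]
Neither family depends on the point $i$. If $u$ is the probability that a random member of
$\cA$ contains $i$, then
\begin{equation}\label{eq:restrict}
\mup(\cA^1)=\frac up\,\mup(\cA),\qquad\mup(\cA^0)=\frac{1-u}q\,\mup(\cA).
\end{equation}
For inclusion maximal $\cA$ we have $\cA^0\subset\cA\subset\cA^1$. Hence $u\ge p$, with
equality exactly when $\cA$ does not depend on $i$. The inclusion
$(A\cup\{i\})\cap(B\setminus\{i\})\subset A\cap B$ gives the next fact.

\begin{fact}\label{fact:restrict}
If $(\cA,\cB)$ is cross $\cH$-intersecting, then so are $(\cA^1,\cB^0)$, $(\cA^0,\cB^1)$
and $(\cA^0,\cB^0)$.
\end{fact}

\subsection{Shadows}
We need Lov\'asz's form of the Kruskal--Katona theorem.

\begin{lemma}[\cite{L}, Exercise 13.31]\label{lem:KK}
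Suppose that a family of $a$-sets has $\binom ya$ members, where $y\ge a\ge1$ and $y$ is real.
Then for $0\le b\le a$ at least $\binom yb$ sets of size $b$ are contained in its members.
\end{lemma}

Put $m=n-t$ and $d=k-t$, and assume $1\le d<m$. For $\xi\ge-d$ and $d\le s\le m$ let
\[
r_s(\xi):=\binom{m+\xi}{m-s}\Big/\binom ms=\prod_{i=s+1}^m\left(1+\frac\xi i\right).
\]
The second part of the next lemma is due to Bollob\'as and Thomason \cite{BT}.

\begin{lemma}\label{lem:levels}
Let $d\le s\le m$.
\begin{enumerate}
\item Every non-empty $\cF\subset\binom{[n]}k$ has $|\cF|=r_d(\xi)\binom md$ for some
$\xi\ge-d$, and then $\cF\up$ has at least $r_s(\xi)\binom ms$ members of size $t+s$.
\item If $\cG$ consists of all but a fraction $\gamma$ of the $d$-subsets of an $m$-set, then
the fraction of its $s$-subsets that contain no member of $\cG$ is at most $\gamma^{s/d}$.
\end{enumerate}
\end{lemma}

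\begin{proof}
For (1), apply Lemma~\ref{lem:KK} to the complements of the members of $\cF$. For (2), we may
suppose that there are $\binom ys$ such $s$-sets, with $s\le y\le m$. None of their $d$-subsets
is in $\cG$, so $\prod_{i<d}\frac{y-i}{m-i}\le\gamma$ by Lemma~\ref{lem:KK}. The factors
$\frac{y-i}{m-i}$ do not increase with $i$, so $\prod_{i<s}\frac{y-i}{m-i}\le\gamma^{s/d}$.
\end{proof}

\section{Setup for proof of Theorems~\ref{thm:main} and~\ref{thm:max}}\label{sec:setup}

\subsection{The competitor}\label{sub:competitor}
Let $|X|=t+j$, and take $\cA=\{A:X\subset A\}$ and $\cB=\{B:B\cap X\in\cH\}$. These families are
cross $\cH$-intersecting, with weights $p^{t+j}$ and $e(X)p^tq^j$. Therefore
\begin{equation}\label{eq:lower}
M(p)\ge U(pq).
\end{equation}

The same pair shows that Theorem~\ref{thm:uniform} is asymptotically sharp. Suppose that
$\theta<1$, and choose $X$ with $j\ge1$ and $e(X)=\theta^{-j}$. If $j<d<m-j$, then the numbers of
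$k$-sets in $\cA$ and $\cB$ have product
\[
\binom{m-j}{d-j}\,e(X)\binom{m-j}{d}\ \ge\
\left(\frac{(d-j)(m-d-j)}{\theta m^2}\right)^j\binom md^2 .
\]
This exceeds $\binom md^2$ when $m=\lfloor(1-\epsilon)d/\theta\rfloor$, provided that $\theta$
and $j/d$ are small in terms of $\epsilon$.

\subsection{Light and heavy points}
The first part of the following lemma is the argument of Pach and Tardos \cite{PT}, written for
$p$-weights. What matters for us is that it uses no symmetry of the pattern.

\begin{lemma}\label{lem:dichotomy}
Let $\cA$ and $\cB$ be inclusion maximal and cross $\cH$-intersecting, and let $i\in[n]$. Let $u$
and $v$ be the probabilities that $i$ lies in a random member of $\cA$ and of $\cB$, respectively.
\begin{enumerate}
\item If $p<1/2$ and $R(\cA,\cB)=M(p)$, then either $u=v=p$ or $u,v\ge1-p$.
\item If $p\le1/30$ and $R(\cA,\cB)\ge\frac9{10}M(p)$, then either $u,v\le\frac54p$ or
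$u,v\ge1-\frac54p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry assume that $u\ge v$, and recall that $v\ge p$. Fact~\ref{fact:restrict} gives
$R(\cA^1,\cB^0)\le M(p)$, so by \eqref{eq:restrict},
\[
v(1-v)\le u(1-v)\le pq\,\frac{M(p)}{R(\cA,\cB)}.
\]
In (1) the right side is $pq$. Hence $v=p$ or $v\ge q$, and if $v=p$ then $u\le p$.

In (2) the right side is at most $\frac{10}9p$. On the interval $[\frac54p,1-\frac54p]$ we have
$v(1-v)\ge\frac54\cdot\frac{23}{24}p>\frac{10}9p$, so $v$ lies outside this interval. If
$v<\frac54p$, then $u\le\frac{10}9\cdot\frac{24}{23}p<\frac54p$.
\end{proof}

We call $i$ \emph{light} in the first alternative of the lemma and \emph{heavy} in the second. A
cross $\cH$-intersecting pair of non-empty families is \emph{$\eta$-heavy on $X$} if
\begin{itemize}
\item membership of a set in either family depends only on its intersection with $X$, and
\item each point of $X$ is missing from a random member of $\cA$ with probability at most $\eta$,
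and likewise for $\cB$.
\end{itemize}
By Lemma~\ref{lem:dichotomy}(1), when $p<1/2$ every pair with $R(\cA,\cB)=M(p)$ is $p$-heavy on its
set of heavy points.

Let $(\cA,\cB)$ be $\eta$-heavy on $X$. Discarding the points outside $X$ does not change the
weights. It also keeps the pair cross $\cH$-intersecting, because $A\cap X\in\cA$ for all $A\in\cA$.
The next section uses the following \textbf{setup}.
\begin{itemize}
\item $\cA,\cB\subset2^X$, and $|X|=t+j$ with $j\ge0$. If $j=0$, then $X$ is an edge and the original
pair is $(\cS_X,\cS_X)$.
\item $A$ and $B$ are independent random members of $\cA$ and $\cB$, and $E$ is the lexicographically
first edge in $A\cap B$.
\item $K=X\setminus A$ and $L=X\setminus B$. Both are subsets of the $j$-set $X\setminus E$.
\item $a=\Ex|K|$, $b=\Ex|L|$, $w=\Ex|K\cap L|$ and $c=\Ex|X\setminus(E\cup K\cup L)|$. Thus
$a+b-w+c=j$.
\end{itemize}
By independence, $w=\sum_{i\in X}\Pr(i\in K)\Pr(i\in L)$, and so
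\begin{equation}\label{eq:w}
w\le\frac\eta2(a+b)\le\frac\eta2(j+w),\qquad\text{whence}\qquad w\le\frac{\eta}{2-\eta}\,j\le\eta j.
\end{equation}

\section{The weight of a heavy pair}\label{sec:heavy}

\subsection{A bound for all $p\le1/3$}
By \eqref{eq:w}, a typical point of $X\setminus E$ lies in at least one of $A$ and $B$. Each such
point costs a factor of order $p$, and this pays for the choice of $E$.

\begin{lemma}\label{lem:three}
Let $p\le1/3$, and let $(\cA,\cB)$ be $p$-heavy on $X$, where $|X|=t+j$ and $j\ge1$. Then
$R(\cA,\cB)<e(X)(3p)^j$.
\end{lemma}

\begin{proof}
Put $\lambda=p/2$ and $\kappa=p/(2-p)$. By \eqref{eq:w} and Jensen's inequality,
\[
\lambda^{\kappa j}\le\lambda^w\le\Ex\,\lambda^{|K\cap L|}
=\frac1{\mup(\cA)\mup(\cB)}\sum_{A\in\cA,\,B\in\cB}\mup(\{A\})\mup(\{B\})\lambda^{|X\setminus(A\cup B)|}.
\]
Every pair in the sum has an edge in its intersection. For a fixed edge in $X$, the sum over
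\emph{all} pairs of subsets of $X$ that both contain it equals $p^{2t}(1-q^2+\lambda q^2)^j$. Hence
\[
R(\cA,\cB)\le e(X)\Big((1-q^2+\lambda q^2)\lambda^{-\kappa}\Big)^j
=e(X)\Big(p\,\big(2-p+\tfrac12q^2\big)(2/p)^{\kappa}\Big)^j.
\]
Finally, $(2-p+\frac12q^2)(2/p)^\kappa<3$ for $0<p\le1/3$, as we check in
Appendix~\ref{app:three}.
\end{proof}

\subsection{Small values of $p$}
As $p\to0$, the last proof loses at least a factor $2$ for each point of $X\setminus E$, because it
records which of $A$ and $B$ misses the point. We now remove this loss. For $p\le1/30$ define
\[
\gamma(p):=2p+\frac{\log4}{\log(1/p)},\qquad\delta(p):=e^{8h(\gamma(p))}-1.
\]
Then $\gamma(p)<1/2$, the function $\delta$ is increasing, and
$\delta(p)=O\big(\log\log(1/p)/\log(1/p)\big)$.

\begin{lemma}\label{lem:sharp}
Let $p\le1/30$, and let $(\cA,\cB)$ be $2p$-heavy on $X$, where $|X|=t+j$. Then for every $x\ge p$,
\[
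R(\cA,\cB)\le U(x)^2\left(\frac{(1+\delta(p))\,p}{x}\right)^{j/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $j\ge1$. Write $R=R(\cA,\cB)$, $U=U(x)\ge1$ and $\gamma=\gamma(p)$. A set
$A\in\cA$ is chosen with probability $p^{t+j-|K|}q^{|K|}/\mup(\cA)$. Taking logarithms and
expectations, we get
\[
\log\mup(\cA)=\Ent(K)+(t+j-a)\log p+a\log q\le\Ent(K)+(t+j-a)\log p,
\]
and similarly for $\cB$. Since $2j-a-b=j+c-w$, it follows that
\begin{equation}\label{eq:entropy}
\log R\le\Ent(K)+\Ent(L)+(j+c-w)\log p.
\end{equation}
Recall from \eqref{eq:w} that $w\le2pj$. We bound the entropies in two ways, according to the size
of $c$.

\smallskip\noindent{$\bullet$ \bf Case 1.} \textit{Suppose that $c\ge\gamma j$.}

There are at most $Ux^{-j}$ possibilities for $E$. Given $E$, there are at most $4^j$ possibilities
for $(K,L)$. As $K$ and $L$ are independent,
\[
\Ent(K)+\Ent(L)=\Ent(K,L)\le\log U+j\log(1/x)+j\log4.
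\]
In this case $(c-w)\log(1/p)\ge(\gamma-2p)j\log(1/p)=j\log4$. So \eqref{eq:entropy} gives
$\log R\le\log U-j\log(x/p)$, which is stronger than required.

\smallskip\noindent{$\bullet$ \bf Case 2.} \textit{Suppose that $c<\gamma j$.}

Now we reveal $K$ first. The edge $E$ lies in $X\setminus K$, a set of $t+j-|K|$ points. By
\eqref{eq:U},
\[
\Ent(E\mid K)\le\log U+(j-a)\log(1/x).
\]
Given $K$ and $E$, the set $L$ can be recovered from the two sets $K\cap L$ and
$X\setminus(E\cup K\cup L)$. These are subsets of $X\setminus E$, and their expected sizes $w$ and $c$
are at most $\gamma j$. Fact~\ref{fact:subset} gives $\Ent(L\mid K,E)\le2jh(\gamma)$. Using independence
again,
\[
\Ent(L)=\Ent(L\mid K)\le\log U+(j-a)\log(1/x)+2jh(\gamma).
\]
The same bound holds for $\Ent(K)$, with $b$ in place of $a$. Substituting both into
\eqref{eq:entropy}, we obtain
\[
\log R\le2\log U-(j+c-w)\log(x/p)+4jh(\gamma).
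\]
The lemma follows, since $j+c-w\ge j/2$ and $4jh(\gamma)=\frac j2\log(1+\delta(p))$.
\end{proof}

\subsection{Proofs of the weighted theorems}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The lower bound is \eqref{eq:lower}. If $p>1/3$, a union bound over the edges gives
$M(p)\le|\cH|\le U(3p)$.

Let $p\le1/3$, and take a pair with $R(\cA,\cB)=M(p)$. It is $p$-heavy on some set $X$ of size $t+j$. If
$j=0$, then $M(p)=1$. Otherwise Lemma~\ref{lem:three} gives $M(p)<U(3p)$. For $p\le1/30$, the last
assertion is Lemma~\ref{lem:sharp} with $x=(1+\delta(p))p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p\le\theta/3$, or that $p\le1/30$ and $(1+\delta(p))p<\theta$. Take a pair attaining $M(p)$;
it is $p$-heavy on a set of size $t+j$. If $j\ge1$, then Lemma~\ref{lem:three}, or Lemma~\ref{lem:sharp}
with $x=\theta$, gives $M(p)<1$, which is impossible. So $j=0$ and the pair is trivial. This proves the
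statement about equality and the bound $p_c\ge\theta/3$. It also gives $p_c\ge\theta/(1+\delta(\theta))$
when $\theta\le1/30$.

For the upper bounds, note that if $\theta<1$ and $pq>\theta$, then $M(p)\ge U(pq)>1$. For $\theta<1/4$
this applies to $p=2\theta$, and for $\theta\le1/5$ it applies to $p=(1+2\theta)\theta$. For $\theta\ge1/4$
we have $p_c\le1\le4\theta$.
\end{proof}

\subsection{The error term}
The two cases of Lemma~\ref{lem:sharp} meet when $c/j$ has order $1/\log(1/p)$. The next example lies at
this meeting point.

\begin{proposition}\label{prop:sharp}
There is a sequence of patterns with $\theta\to0$ and
\[
p_c\le\left(1-\left(\frac13-o(1)\right)\frac{\log\log(1/\theta)}{\log(1/\theta)}\right)\theta.
\]
\end{proposition}

\begin{proof}
Let $r$ be large, let $N=\lceil2e^r\rceil$, and let $G=\mathbb Z/N\mathbb Z$. For a $2r$-subset $W$ of $G$,
let $W^*$ be the negative of the sum of its elements. If $W^*\notin W$, put $D_W=W\cup\{W^*\}$. Otherwise
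put $D_W=W\cup\{z_W\}$, where $z_W$ is a new point used only for $W$. The ground set $V$ consists of $G$ and
the new points, and the edges are the sets $V\setminus D_W$. So $t=|V|-2r-1$. A direct count, given in
Appendix~\ref{app:count}, shows that $\theta\ge r/N$.

Let $\cA$ consist of the sets obtained from $V$ by deleting at most $r$ points of $G$. The points missed by
two members of $\cA$ lie in a common $2r$-subset $W$ of $G$, so $(\cA,\cA)$ is cross $\cH$-intersecting.
Take $p=\left(1-\frac{\log r}{3r}\right)\frac rN$. By Stirling's formula,
\[
\frac{\mup(\cA)}{p^t}\ge\binom Nrq^rp^{r+1}
=(1+o(1))\,r^{-1/3}\,\frac{r^{r+1}}{N\,r!}=(1+o(1))\frac{r^{1/6}}{\sqrt{8\pi}}>1.
\]
Hence $p_c\le p\le\left(1-\frac{\log r}{3r}\right)\theta$. Finally $r/N\le\theta\le3p_c\le3r/N$ by
Theorem~\ref{thm:main}, so $\log(1/\theta)=(1+o(1))r$.
\end{proof}

\section{Uniform families}\label{sec:uniform}

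\subsection{Nearly extremal pairs}
For the complete pattern, a stability theorem with a constant depending on $t$ and $p$ was proved in
\cite{WF}. Here we need a constant that depends on neither of them, nor on $\cH$.

\begin{lemma}\label{lem:stability}
For every $0<\epsilon\le1/2$ there is a $p_0>0$ with the following property. Let
$p\le\min\{p_0,(1-\epsilon)\theta\}$ and $0\le\sigma<\epsilon/10$. Then $M(p)=1$, and for every inclusion
maximal cross $\cH$-intersecting pair with $R(\cA,\cB)\ge1-\sigma$ there is an edge $E$ such that
\[
\mup(\cA\cap\cS_E),\ \mup(\cB\cap\cS_E)\ \ge\ (1-10\sigma/\epsilon)\,p^t.
\]
\end{lemma}

\begin{proof}
Choose $p_0\le1/30$ with $(1+\delta(p_0))(1-\epsilon)\le1-\epsilon/2$. Then $M(p)=1$ by
Theorem~\ref{thm:max}. Call an inclusion maximal cross $\cH$-intersecting pair \emph{good} if
$R\ge\rho:=1-\epsilon/5$. Since $\rho\ge9/10$, every point is light or heavy for a good pair, in the sense of
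Lemma~\ref{lem:dichotomy}(2). Also $\rho>(1-\epsilon/2)^{1/2}$. So Lemma~\ref{lem:sharp}, with $x=\theta$,
shows that
\begin{equation}\label{eq:good}
\text{a good pair that is $2p$-heavy on $X$ equals $(\cS_X,\cS_X)$, and $X$ is an edge.}
\end{equation}

Let $J$ be the set of heavy points of the given pair. We go through the points $i\notin J$ one at a time. At
$i$ we replace the current pair $(\cA,\cB)$ by
\[
(\cA^1,\cB^0),\quad(\cA^0,\cB^1)\quad\text{or}\quad(\cA^0,\cB^0)
\]
with probabilities $p$, $p$ and $1-2p$, independently of earlier choices. We stop if the new pair is not good.

\begin{claim}\label{cl:step}
Suppose that the current pair is good and has $J$ as its set of heavy points. Then the next pair, if it is
good, also has $J$ as its set of heavy points. Moreover, the step does not decrease the expectation of $R^2$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}
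As $i$ is light, \eqref{eq:restrict} shows that $\mup(\cA^0)\ge\frac45\mup(\cA)$ and
$\mup(\cA)\ge\frac45\mup(\cA^1)$. The three families are nested. Hence the probability that a random member
contains any given point changes by at most $1/5$ in the step. This probability is at most $1/24$ for a light
point and at least $23/24$ for a heavy one, so no point changes its type.

With $u$ as in \eqref{eq:restrict}, put $\alpha=(u-p)/(pq)$, so that $0\le\alpha\le1$. Then
\[
\phi_1:=\frac{\mup(\cA^1)^2}{\mup(\cA)^2}=(1+q\alpha)^2,\qquad
\phi_0:=\frac{\mup(\cA^0)^2}{\mup(\cA)^2}=(1-p\alpha)^2.
\]
Thus $p\phi_1+q\phi_0=1+pq\alpha^2$ and $0\le\phi_1-\phi_0\le3\alpha$. Define $\beta$, $\psi_1$ and $\psi_0$ in
the same way for $\cB$. The step multiplies $R^2$ by a random factor with mean
\begin{align*}
p\phi_1\psi_0+p\phi_0\psi_1+(1-2p)\phi_0\psi_0
&=(p\phi_1+q\phi_0)(p\psi_1+q\psi_0)-p^2(\phi_1-\phi_0)(\psi_1-\psi_0)\\
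&\ge1+pq(\alpha^2+\beta^2)-9p^2\alpha\beta.
\end{align*}
This is at least $1$, because $2q\ge9p$.
\end{proof}

Let $\pi$ be the probability that the process ends at a pair that is not good. All pairs in the process have
$R\le1$, by Fact~\ref{fact:restrict}. So Claim~\ref{cl:step} gives $(1-\sigma)^2\le1-\pi(1-\rho^2)$, and hence
$\pi\le2\sigma/(1-\rho)=10\sigma/\epsilon<1$.

If the process ends at a good pair, then all points outside $J$ have been processed, so this pair is $2p$-heavy
on $J$. By \eqref{eq:good}, $J$ is an edge and both final families are $\cS_J$.

We may think of the choices at all points outside $J$ as made in advance. Let $Y$ be the set of points at which
the first option is chosen. It contains each point outside $J$ independently with probability $p$. When the
process ends at a good pair, its first family is $\{A:(A\cap J)\cup Y\in\cA\}$, where $\cA$ is now the original
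family. Therefore $J\cup Y\in\cA$ with probability at least $1-\pi$. This says that
$\mup(\cA\cap\cS_J)\ge(1-\pi)p^t$. The same argument applies to $\cB$.
\end{proof}

\subsection{From $k$-sets to weights}
We begin the proof of Theorem~\ref{thm:uniform}. Recall that $m=n-t$ and $d=k-t$. Throughout, $C$ is sufficiently
large in terms of $\epsilon$. Let $\cA,\cB\subset\binom{[n]}k$ be cross $\cH$-intersecting, and assume that
\begin{equation}\label{eq:assume}
|\cA||\cB|\ge\binom md^2.
\end{equation}
Our aim is to show that the pair is trivial. Set
\[
p:=(1+\epsilon/2)\frac{d+C}m.
\]
By \eqref{eq:range} we have $p\le(1-\epsilon/3)\theta$ and $p\le2/C$. So Lemma~\ref{lem:stability} applies with
$\epsilon/3$ in place of $\epsilon$, and in particular $M(p)=1$.

Let $Z$ be a binomial random variable with parameters $m$ and $p$. The inequalities of Chernoff and Markov give
\begin{equation}\label{eq:Z}
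\Pr\big(Z<(1+\epsilon/4)d\big)\le\tau:=e^{-\epsilon^2(d+C)/50},\qquad
\Pr\big(d\le Z\le4(d+C)\big)\ge\tfrac12.
\end{equation}
Note that $\binom ms$ sets of size $t+s$ have total weight $p^t\,\Pr(Z=s)$.

\begin{claim}\label{cl:rough}
There is an edge $E$ such that $\cA\up\setminus\cS_E$ and $\cB\up\setminus\cS_E$ each have weight at most
$(180\tau/\epsilon)\,p^t$.
\end{claim}

\begin{proof}
Write $|\cA|=r_d(\xi)\binom md$ and $|\cB|=r_d(\xi')\binom md$. By \eqref{eq:assume}, $r_d(\xi)r_d(\xi')\ge1$. We
first show that
\begin{equation}\label{eq:rs}
r_s(\xi)r_s(\xi')\ge1\qquad\text{for all }d\le s\le m.
\end{equation}
This is clear if $\xi,\xi'\ge0$. Otherwise $\xi\xi'<0$ and $\xi+\xi'>0$, since in all other cases each factor
\[
\left(1+\frac\xi i\right)\left(1+\frac{\xi'}i\right)=1+\frac{(\xi+\xi')i+\xi\xi'}{i^2}
\]
is less than $1$. So the factors less than $1$ all precede those that are at least $1$. Deleting an initial run
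of factors therefore leaves a product that is at least $1$, which proves \eqref{eq:rs}.

By Lemma~\ref{lem:levels}(1), the Cauchy--Schwarz inequality and \eqref{eq:rs},
\[
R(\cA\up,\cB\up)\ge\Ex\big[r_Z(\xi)\mathbf 1_{Z\ge d}\big]\,\Ex\big[r_Z(\xi')\mathbf 1_{Z\ge d}\big]
\ge\Pr(Z\ge d)^2\ge1-2\tau.
\]
Put $\sigma'=60\tau/\epsilon$, which is less than $1/2$ for large $C$. Lemma~\ref{lem:stability} gives an edge $E$
such that $\cA\up$ and $\cB\up$ each have weight at least $(1-\sigma')p^t$ inside $\cS_E$. As $M(p)=1$, each of them
has total weight at most $p^t/(1-\sigma')\le(1+2\sigma')p^t$. So each has weight at most $3\sigma'p^t$ outside
$\cS_E$.
\end{proof}

Fix this edge $E$. We measure what $\cA$ gains and loses against the trivial family by
\[
g_\cA:=|\cA\setminus\cS_E|\Big/\binom md,\qquad
\ell_\cA:=1-|\cA\cap\cS_E|\Big/\binom md,
\]
and define $g_\cB$ and $\ell_\cB$ in the same way. Then \eqref{eq:assume} reads
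\begin{equation}\label{eq:assume2}
(1-\ell_\cA+g_\cA)(1-\ell_\cB+g_\cB)\ge1.
\end{equation}

\begin{claim}\label{cl:gain}
We have $\mup\big((\cA\setminus\cS_E)\up\setminus\cS_E\big)\ge\frac16\log(1+g_\cA)\,p^t$, and likewise for $\cB$.
\end{claim}

\begin{proof}
Let $\cF$ consist of $\cA$ together with all $k$-sets containing $E$. Then $|\cF|=r_d(\xi)\binom md$, where
$\xi\ge0$ and $r_d(\xi)=1+g_\cA$. By Lemma~\ref{lem:levels}(1), for $d\le s\le m$ the family $\cF\up$ has at least
$(r_s(\xi)-1)\binom ms$ members of size $t+s$ outside $\cS_E$. All of them lie in $(\cA\setminus\cS_E)\up$. In view
of \eqref{eq:Z}, it is enough to show that
\[
\log r_s(\xi)\ge\tfrac13\log r_d(\xi)\qquad\text{for }d\le s\le4(d+C).
\]
The function $i\log(1+\xi/i)$ is non-decreasing in $i$. Let $\Lambda\ge0$ be its value at $i=s$. Since
$m\ge C(d+C)$,
\begin{align*}
\log r_s(\xi)&\ge\Lambda\sum_{s<i\le m}\frac1i\ge\Lambda\log(C/5),\\
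\log r_d(\xi)-\log r_s(\xi)&\le\Lambda\sum_{d<i\le s}\frac1i\le\Lambda\log(4+4C)\le2\Lambda\log(C/5).
\end{align*}
These two estimates give the required inequality.
\end{proof}

Claims~\ref{cl:rough} and~\ref{cl:gain} show that $g_\cA$ and $g_\cB$ tend to $0$ as $C\to\infty$, uniformly in all
other parameters. By \eqref{eq:assume2} we have $\ell_\cA,\ell_\cB\le g_\cA+g_\cB$, so the same holds for $\ell_\cA$
and $\ell_\cB$.

\subsection{The extremal case}
It remains to show that the gain of one family is smaller than the loss it causes in the other.

\begin{claim}\label{cl:exact}
We have $g_\cA\le\ell_\cB/2$ and $g_\cB\le\ell_\cA/2$.
\end{claim}

\begin{proof}
By symmetry we prove only the first inequality. Write $g=g_\cA$ and $\ell=\ell_\cB$. We may assume that there is a set
$A\in\cA\setminus\cS_E$. Since $\ell<1$, there is also a set $B\in\cB\cap\cS_E$. From
$t\le|A\cap B|\le|A\cap E|+d$ we get $|A\setminus E|\le2d$.

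A $k$-set that contains $E$ and avoids $A\setminus E$ meets $A$ in fewer than $t$ points, so it is not in $\cB$. Hence
\[
\ell\ge\binom{m-2d}d\Big/\binom md\ge\left(1-\frac{2d}{m-d}\right)^d\ge e^{-5d/C}.
\]
For large $C$ this implies $\tau\le e^{-\epsilon^2C/50}\ell$.

Now consider the families
\[
\cA^*:=\cS_E\cup(\cA\setminus\cS_E)\up,\qquad\cB^*:=(\cB\cap\cS_E)\up.
\]
They are cross $\cH$-intersecting, because $\cB^*\subset\cS_E$. By Claim~\ref{cl:gain},
$\mup(\cA^*)\ge(1+\frac16\log(1+g))p^t$. Apply Lemma~\ref{lem:levels}(2) to the sets $B\setminus E$ with
$B\in\cB\cap\cS_E$. Together with \eqref{eq:Z}, it gives
\[
\mup(\cB^*)\ge\big(1-\tau-\ell^{1+\epsilon/4}\big)p^t\ge(1-\ell/100)\,p^t.
\]
The last step holds because $e^{-\epsilon^2C/50}$ and $\ell^{\epsilon/4}$ both tend to $0$ as $C\to\infty$.

Since $M(p)=1$, we conclude that $(1+\frac16\log(1+g))(1-\ell/100)\le1$. Thus $\log(1+g)\le\ell/16$. As $g\le1$, it
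follows that $g\le2\log(1+g)\le\ell/2$.
\end{proof}

By \eqref{eq:assume2}, Claim~\ref{cl:exact} and the inequality between arithmetic and geometric means,
\[
1\le(1-\ell_\cA+g_\cA)(1-\ell_\cB+g_\cB)\le\left(1-\frac{\ell_\cA+\ell_\cB}4\right)^2.
\]
Therefore $\ell_\cA=\ell_\cB=0$, and then $g_\cA=g_\cB=0$ by Claim~\ref{cl:exact}. So
$\cA=\cB=\cS_E\cap\binom{[n]}k$, and Theorem~\ref{thm:uniform} is proved. \qed

\appendix

\section{Omitted calculations}

\subsection{The constant in Lemma~\ref{lem:three}}\label{app:three}
Let $f_1(p)=2-p+\frac12(1-p)^2$ and $f_2(p)=(2/p)^{p/(2-p)}$. On $(0,1/3]$ the function $f_1$ is decreasing. The
function $f_2$ is increasing there, since both $p\log(2/p)$ and $1/(2-p)$ are. On each of four subintervals we bound
$f_1$ at the left end and $f_2$ at the right end.
\[
\begin{array}{c|cccc}
p&(0,0.1]&[0.1,0.2]&[0.2,0.3]&[0.3,1/3]\\\hline
f_1(p)\le&2.5&2.305&2.12&1.945\\
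f_2(p)\le&1.171&1.292&1.398&1.432\\
f_1(p)f_2(p)\le&2.93&2.98&2.97&2.79
\end{array}
\]

\subsection{The count in Proposition~\ref{prop:sharp}}\label{app:count}
Let $|X|=t+j$ with $j\ge1$, and put $Y=V\setminus X$. Then $|Y|=2r+1-j$, and $e(X)$ is the number of distinct sets $D_W$
containing $Y$. If $Y$ contains a new point, then $e(X)\le1$. So let $Y\subset G$.

A set $D_W\subset G$ containing $Y$ is obtained by adding to $Y$ a $j$-set with a prescribed sum. There are at most
$N^{j-1}/j!$ such sets.

The other sets $D_W\supset Y$ come from $2r$-sets $W\supset Y$ with $W^*\in W$. If $j=1$, there is at most one of these.
If $j\ge2$, choose the $j-1$ elements of $W\setminus Y$ in order. The last one, say $z$, must satisfy $W^*=z$, which has
at most two solutions, or must make $W^*$ equal to one of the other $2r-1$ elements of $W$. So for large $r$ the number of
these sets is at most $(2r+1)N^{j-2}/(j-1)!\le N^{j-1}/j!$.

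Altogether,
\[
e(X)\le\frac{2N^{j-1}}{j!}=\frac2N\cdot\frac{r^j}{j!}\left(\frac Nr\right)^j
\le\frac{2e^r}N\left(\frac Nr\right)^j\le\left(\frac Nr\right)^j,
\]
and hence $\theta\ge r/N$.

\end{document}
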